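\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Irr}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nm}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Bb}{\overline{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Staggered Virasoro Modules of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A staggered Virasoro module of rank $N$ is glued from $N$ highest weight modules in such a way that $L_0$ has a Jordan block of size $N$. Kyt\"ol\"a and Ridout classified these modules for $N=2$, apart from certain critical cases for which they proposed a dimension formula. Here the classification is carried out for every rank, every central charge and every choice of highest weight modules. Two central operators act on a staggered module as polynomials in the nilpotent part of $L_0$, and these polynomials, together with the highest weight modules, form a complete invariant. The polynomials that occur are cut out by explicit congruences, which are solved in all cases. From rank three onwards a quadratic obstruction appears, and the set of isomorphism classes can be reducible or disconnected. In rank two, the proposed formula is obtained together with its exact list of exceptions, and all logarithmic couplings are evaluated in closed form.
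\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Logarithmic conformal field theories are built from Virasoro modules on which $L_0$ cannot be diagonalised. The simplest of these are obtained by gluing finitely many highest weight modules. A Jordan block of size $N$ requires at least $N$ such layers, and Rohsiepe \cite[Definition~3.10]{Roh} called a module \emph{staggered of rank $N$} when exactly $N$ suffice. He analysed rank two at the central charges $c_{1,q}$.

Kyt\"ol\"a and Ridout \cite{KR} then treated rank two at general central charge. Their main theorem \cite[Theorem~8.1]{KR} identifies the isomorphism classes with given layers as an affine subspace of a vector space of dimension at most two, whose coordinates are called beta-invariants. It determines this subspace except at the so-called critical ranks, where a formula for its dimension was proposed. Higher ranks were not considered there, and we are not aware of a later classification.

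We classify the staggered modules of every rank, with no restriction on the layers or the central charge. The answer, Theorem~\ref{thm:main}, decides existence and gives all components of the set of isomorphism classes, with their dimensions. The affine picture of rank two does not persist: in rank $N$ there can be $N-1$ intersecting components. The case $N=2$ settles the critical ranks of \cite{KR} and yields closed formulae for the beta-invariants. Modules that need more layers than the size of their largest Jordan block are not staggered, and we do not classify them. We show that this larger problem is wild.

Several ideas are borrowed. Computing morphisms between deformed projective modules by localising at primes of height one is the method of Soergel \cite{Soe} and Fiebig \cite{Fie}, which we adapt to the Virasoro algebra. Virasoro blocks with diagonalisable $L_0$ were studied by Boe, Nakano and Wiesner \cite{BNW}, and a physical approach to more general indecomposables, through the blob algebra, was proposed in \cite{GJSV}. The eigenvalues of our central operators are, up to normalisation, those of the Verlinde loop operators of Liouville theory \cite{DGOT}; see \cite{BGJST} for lattice counterparts. Logarithmic couplings of particular families have been computed by several methods \cite{MR,VJS,Cro,NR,Nak}. Our evaluation uses a norm formula conjectured by Zamolodchikov \cite{Zam} and proved by Yanagida \cite{Yan}. That formula is not needed for the classification.

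Section~\ref{sec:not} recalls the structure of Verma modules and Section~\ref{sec:stag} poses the problem. In Section~\ref{sec:def} we deform both $L_0$ and the central charge, and obtain the central operators. Section~\ref{sec:con} converts the construction of modules into linear algebra, which is solved in Section~\ref{sec:class}. Section~\ref{sec:two} returns to rank two, and Section~\ref{sec:sum} collects the results.

\section{Notation, Conventions and Background} \label{sec:not}

We write $\U^\pm$ for the enveloping algebras of the positive and negative Virasoro modes, and put $L_n^\dagger=L_{-n}$. The central element acts as $c(t)=13-6(t+t^{-1})$, with $t\in\CC^\times$. Let $\V_h$ be the Verma module of highest weight $h\in\CC$ and $\Irr_h$ its simple quotient. Up to a non-zero constant, the determinant of the Shapovalov form of $\V_h$ at grade $n$ is the Kac determinant
\begin{equation} \label{eq:kac}
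\prod_{r,s\geqslant1,\ rs\leqslant n}\bigl(h-h_{r,s}(t)\bigr)^{\mathrm{par}(n-rs)},\qquad h_{r,s}(t)=\frac{(rt-s)^2-(t-1)^2}{4t},
\end{equation}
where $\mathrm{par}$ counts partitions.

We regard each pair $(r,s)$ of positive integers as an \emph{edge} from the weight $h_{r,s}$ to the weight $h_{r,s}+rs$. Write $\lambda\preceq\mu$ if a directed path leads from $\lambda$ to $\mu$, and $\kappa\lessdot\nu$ if $\nu$ covers $\kappa$ in this order. We use the theorem of Feigin and Fuchs \cite{FF,IK} in the following form. \emph{The composition factors of $\V_\lambda$ are the $\Irr_\mu$ with $\mu\succeq\lambda$, each occurring once. For each such $\mu$ there is a unique submodule isomorphic to $\V_\mu$, and every submodule is a sum of these.} A highest weight module may therefore be written $\V_h/J$, where $J$ is an upward closed set of weights $\succ h$. Its \emph{support} is $\{\nu\succeq h\}\setminus J$.

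A \emph{block} $\Lambda$ is a connected component of this graph. If $t$ is irrational, a block is a single weight or a single edge. Suppose that $t=q/p$ with $p$ and $q$ coprime integers. A \emph{momentum} of $h$ is a solution of $x^2=4pqh+(p-q)^2$, so the edge $(r,s)$ joins the momenta $qr\mp ps$. The edges between two distinct weights thus correspond to the choices of their momenta $x,x'$, up to a common sign, for which
\begin{equation} \label{eq:edge}
x+x'\in2q\ZZ\qquad\text{and}\qquad x-x'\in2p\ZZ.
\end{equation}
A block with more than one weight therefore has integer momenta, and solving \eqref{eq:edge} gives two possibilities.

\begin{description}
\item[Chain] One of $p,q$ divides the momenta. Inverting $t$ if necessary, we assume that $p$ does. The momenta $x_\lambda$ can then be chosen in one class modulo $2pq$, and $\Lambda$ is totally ordered. Distinct weights are joined by $k(\lambda,\mu)$ edges, where $k(\lambda,\mu)=2$ if $q\mid x_\lambda$ and $x_\lambda x_\mu\neq0$, and $k(\lambda,\mu)=1$ otherwise. Single weights and single edges also count as chains, with $k=1$.

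\item[Braid] Neither $p$ nor $q$ divides the momenta. Fix an edge $(r,s)$ of $\Lambda$ and set $x^0=qr-ps$, $x^1=qr+ps$. Each $\lambda\in\Lambda$ has exactly one momentum $x_\lambda$ congruent to some $x^j$ modulo $2pq$, and we call $j=[\lambda]$ its \emph{parity}. Two weights are joined by one edge if their parities differ, and by none otherwise. Each interval between consecutive non-negative multiples of $|pq|$ contains one $|x_\lambda|$ of each parity. The two values nearest to a positive multiple of $|pq|$ belong to weights $\lambda,\bar\lambda$ of equal parity, which we call \emph{siblings}. Siblings are the only incomparable pairs. If $\kappa\lessdot\nu$, then $[\kappa]\neq[\nu]$ and $\bigl||x_\kappa|-|x_\nu|\bigr|<2|pq|$.
\end{description}

To avoid boundary cases, we enlarge $\Lambda$ to a set $\widehat\Lambda$ by adding one fictitious element whenever $\Lambda$ has a least element. In a chain it is placed just below the least element. In a braid it becomes the sibling of the least element, with the same parity and with momentum $\sqrt2$. Every non-maximal element of a braid then has a sibling.

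\begin{example} \label{ex:zero}
For $c=0$ ($t=\frac32$), the block of $0$ is a braid. Its first weights, grouped into siblings, are $0$; $1,2$; $5,7$; $12,15$; $22,26$. Their momenta are $1$; $5,-7$; $-11,13$; $17,-19$; $-23,25$. We take $[0]=0$.
\end{example}

\section{Staggered Modules} \label{sec:stag}

Let $\eps$ denote the nilpotent part of $L_0$. It commutes with the Virasoro action. For $N\geqslant2$, a \emph{staggered module of rank $N$} with \emph{layers} $\HH_i=\V_{h_i}/J_i$ is a module $\St$ of central charge $c(t)$ with a filtration
\[
0=\St_0\subset\St_1\subset\dots\subset\St_N=\St,\qquad\St_i/\St_{i-1}\cong\HH_i,
\]
such that $\eps^{N-1}\St\neq0$. We will see that $\St$ is automatically indecomposable. For $N=2$ these are the modules of \cite{KR}, with left module $\HH_1$ and right module $\HH_2$. The problem is this:
\begin{quote}
\textbf{Given $\HH_1,\dots,\HH_N$, determine the set $\Sset$ of isomorphism classes of staggered modules with these layers.}
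\end{quote}

\begin{proposition} \label{prop:nec}
The set $\Sset$ is empty unless
\begin{equation} \label{eq:nec}
h_1\preceq\dots\preceq h_N,\qquad J_1\supseteq\dots\supseteq J_N\qquad\text{and}\qquad h_N\notin J_1.
\end{equation}
\end{proposition}
\begin{proof}
As $\eps$ kills each layer, it induces maps $\HH_{i+1}\to\HH_i$. Their composite is induced by $\eps^{N-1}$, so it is non-zero, whence $h_N\notin J_1$. Each of these maps is then non-zero and lifts to an embedding $\V_{h_{i+1}}\to\V_{h_i}$. This gives the other two conditions.
\end{proof}

We assume \eqref{eq:nec} for the layers of staggered modules from now on, and let $\Lambda$ be their block. For $\nu\in\widehat\Lambda$ and $\kappa\lessdot\nu$, define
\begin{equation} \label{eq:delta}
\begin{gathered}
n(\nu)=\#\{i:h_i\preceq\nu\},\qquad m(\nu)=\#\{i:\nu\in J_i\},\\
\delta(\kappa,\nu)=\max\{n(\nu)-n(\kappa),\ m(\nu)-m(\kappa)\}.
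\end{gathered}
\end{equation}
Then $\nu$ lies in the support of $\HH_i$ exactly when $m(\nu)<i\leqslant n(\nu)$. In particular, $h_N$ lies in every support.

\section{Deformed Projective Modules} \label{sec:def}

Let $R=\CC[[\eps,\tau]]$. The \emph{label} of the edge $(r,s)$ is the prime element
\[
\varphi_{r,s}=\eps+h_{r,s}(t)-h_{r,s}(t+\tau)\in R.
\]
Different edges have coprime labels, because $\tau$ and $(t+\tau)^{-1}-t^{-1}$ are linearly independent.

Fix a weight $o$. Let $T$ be $R$, or the completion of its localisation at a prime of height one. Let $\mathcal O_T$ be the category of $T$-linear Virasoro modules $M=\bigoplus_{\nu\in o+\NN}M_\nu$ of central charge $c(t+\tau)$ in which $L_0$ acts on $M_\nu$ as $\nu+\eps$. Its Verma modules are denoted by $\Delta_\lambda$. A staggered module with weights in $o+\NN$ is an object of $\mathcal O_R$ on which $\tau=0$.

\begin{lemma} \label{lem:split}
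Let $E\in\mathcal O_T$ have a submodule $\Delta_\lambda$ with quotient $\Delta_\kappa$, and put $n=\kappa-\lambda$. If $n\leqslant0$, the extension splits. If $n>0$, there is a morphism $E\to\Delta_\lambda$ which restricts on $\Delta_\lambda$ to multiplication by its Kac determinant $D$ at grade $n$.
\end{lemma}
\begin{proof}
Lift the generator of $\Delta_\kappa$ to $y\in E_\kappa$. If $n\leqslant0$, then $y$ is singular. Otherwise, Cramer's rule gives $w\in\Delta_\lambda$ of grade $n$ with $Uw=DUy$ for all $U\in\U^+$ that lower the grade by $n$. For $j>0$, the vector $L_j(Dy-w)$ then lies in the radical of the Shapovalov form of $\Delta_\lambda$. This radical is zero by \eqref{eq:kac}, so $Dy-w$ is singular. Now subtract from $D\cdot\mathrm{id}_E$ the composite $E\to\Delta_\kappa\to E$ that sends $y$ to $Dy-w$.
\end{proof}

Over the fraction field of $T$, a module with a finite Verma filtration is therefore a direct sum of Verma modules, and these are simple.

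We recall the standard construction of projectives (compare \cite{Fie}). The functor $M\mapsto M_\nu$ is represented by the module generated by a vector of weight $\nu$, subject only to the vanishing of all vectors of weight below $o$. This module is projective and has a finite Verma filtration. Its endomorphism ring is finite over the complete local ring $T$, so it is a finite direct sum of projective covers $P_\mu$ of simple objects. Each $P_\mu$ is generated by a vector of weight $\mu$. It has a finite Verma filtration, being a graded summand of a finitely generated free $T\otimes\U^-$-module.

Put $M(\nu)=\operatorname{Hom}(P_\nu,M)$. This functor is exact and commutes with base change. The $T$-module $\Delta_\lambda(\nu)$ is a summand of a weight space, so it is free. Its rank is the multiplicity of $\Irr_\nu$ in the reduction of $\Delta_\lambda$ to the residue field. Passing to the fraction field shows that $\Delta_\lambda$ occurs in $P_\nu$ with this same multiplicity, a fact we refer to as reciprocity.

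Now take $T=R$ and let $B(\nu,\mu)=\operatorname{Hom}(P_\mu,P_\nu)$. Its elements are the natural maps $M(\nu)\to M(\mu)$. Since the $P_\nu$ are finitely generated projective generators, $\mathcal O_R$ is equivalent to the category of families of $R$-modules $M(\nu)$ with an action of the $B(\nu,\mu)$.

Write $\dn\nu=\{\lambda\in o+\NN:\lambda\preceq\nu\}$. Then $\Delta_\lambda(\nu)$ has rank one if $\lambda\in\dn\nu$, and is zero otherwise. For each non-maximal $\nu$ choose a cover $\nu^+$, the same for two siblings. Lift a generator of $\Delta_\nu(\nu^+)$ to $B(\nu,\nu^+)$. The lift is bijective on $\V_\nu$, hence on every $\V_\lambda\supseteq\V_\nu$ by multiplicity one, hence on $\Delta_\lambda$ by Nakayama's lemma. The arrows $\nu\to\nu^+$ form a tree on $\{\nu\succeq\lambda\}$, so they identify all the non-zero $\Delta_\lambda(\nu)$ with one another. An element $f\in B(\nu,\mu)$ now acts on $\Delta_\lambda$, for $\lambda\in\dn\nu$, by a scalar $f(\lambda)\in R$. We set $f(\lambda)=0$ when $\lambda\not\preceq\mu$. Composition becomes pointwise multiplication.

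\begin{proposition} \label{prop:cong}
This identifies $B(\nu,\mu)$ with the set of functions $f\colon\dn\nu\to R$ that vanish outside $\dn\mu$ and satisfy
\begin{equation} \label{eq:cong}
f(\lambda)\equiv f(\kappa)\pmod\varphi
\end{equation}
for every edge $\lambda\to\kappa$ in $\dn\nu$, where $\varphi$ is its label.
\end{proposition}
\begin{proof}
Consider such an edge. Over the discrete valuation ring $R/\varphi$, the module $\Delta_\lambda/\varphi$ has a singular vector of weight $\kappa$, which we scale to have non-zero reduction. The resulting map $\Delta_\kappa/\varphi\to\Delta_\lambda/\varphi$ reduces to an embedding $\V_\kappa\to\V_\lambda$. It is therefore bijective after applying $M\mapsto M(\nu')$ for any $\nu'\succeq\kappa$. It also commutes with $f$ and with our identifications. This proves \eqref{eq:cong}, including the case $\kappa\not\preceq\mu$.

The module $B(\nu,\mu)$ is free over $R$, being a summand of a weight space of $P_\nu$. Over the fraction field, it becomes the space of all functions on $\dn\nu\cap\dn\mu$. Since $R$ is the intersection of its localisations at primes of height one, it suffices to obtain every function in the statement over the completion $T$ at such a prime.

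By \eqref{eq:kac}, all Verma modules over the residue field of $T$ are simple unless the prime is generated by the label $\varphi$ of an edge $\lambda\to\kappa$. In that case, only the one of weight $\lambda$ is reducible. Its factors are $\Irr_\lambda$ and $\Irr_\kappa$, because $t+\tau$ is irrational in the residue field. (The Feigin--Fuchs theorem applies, since the field of definition embeds in $\CC$.) By reciprocity, the indecomposable projectives over $T$ are the Verma modules, except that $\Delta_\kappa$ is replaced by an extension $E$ of $\Delta_\kappa$ by $\Delta_\lambda$. Hence $P_\nu\otimes T=\bigoplus_{\sigma\in\dn\nu}\Delta_\sigma$, with $\Delta_\lambda\oplus\Delta_\kappa$ replaced by $E$ if this edge lies in $\dn\nu$. We obtain three kinds of morphisms.
\begin{itemize}
\item Suppose $\Delta_\sigma$ is a summand of $P_\nu\otimes T$ and $\sigma\preceq\mu$. A generator of $\Delta_\sigma(\mu)$ gives a function supported at $\sigma$ whose value is a unit.
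\item Suppose $E$ is a summand and $\lambda\preceq\mu$. A generator of $\Delta_\lambda(\mu)$, followed by $\Delta_\lambda\subset E$, gives a function supported at $\lambda$. Its value divides $\varphi$ by Lemma~\ref{lem:split}, since the Kac determinant at grade $\kappa-\lambda$ is $\varphi$ times a unit of $T$.
\item Suppose $E$ is a summand and $\kappa\preceq\mu$. Then $E$ is also a summand of $P_\mu\otimes T$, and its identity gives a function supported on $\{\lambda,\kappa\}$ whose values are units.
\end{itemize}
Every function in the statement is a $T$-linear combination of these.
\end{proof}

For $\lambda\preceq\nu$, we write $u\in B(\lambda,\nu)$ for the constant function $1$. Let $A=\CC[[\eps]]$ and $\Bb=B/\tau B$. As $\tau$ is coprime to every label, $\Bb(\nu,\mu)$ embeds in the functions $\dn\nu\to A$.

A function on $o+\NN$ that satisfies all the congruences \eqref{eq:cong} acts as a natural endomorphism of every module. Consider the following entire functions of $h$:
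\begin{equation} \label{eq:Y}
Y_+(h,t)=\cos\Bigl(\pi\sqrt{4th+(t-1)^2}\Bigr),\qquad Y_-(h,t)=Y_+(h,t^{-1}).
\end{equation}
For every $t$, they take equal values at $h_{r,s}(t)$ and $h_{r,s}(t)+rs$. So the functions $\lambda\mapsto Y_\pm(\lambda+\eps,t+\tau)$ satisfy \eqref{eq:cong} and define \emph{central operators} $Y_\pm$. On modules with $\tau=0$, they are characterised by naturality and by acting on $\Delta_\lambda/\tau$ as $Y_\pm(\lambda+\eps,t)$. In particular, they do not depend on $o$. We usually omit the argument $t$.

\begin{example}
For $o=0$ and $\tau=0$, evaluating on $\Delta_0$ and $\Delta_1$ shows that $Y_\pm$ acts on vectors of generalised weight $1$ as
\[
Y_\pm(1+\eps)+\frac{Y_\pm(\eps)-Y_\pm(1+\eps)}{2\eps}\,L_{-1}L_1.
\]
\end{example}

\section{Constructing Modules} \label{sec:con}

Fix a block $\Lambda$. Choose $o\in\Lambda$ below the highest weights under discussion, and such that $\Lambda_o=\Lambda\cap(o+\NN)$ has least element $o$. In a braid we also require that $o$ have two covers. The least element of $\Lambda$ will do if there is one. Otherwise any sufficiently low weight will do, provided that in a braid we take the larger of two siblings. Let $Y_\pm^\circ$ be the common value of $Y_\pm(\lambda)$ for $\lambda\in\Lambda$.

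\subsection{Lowering Maps}

We define an algebra $Z$ of central operators, and an element $d_{\kappa\nu}$ of its maximal ideal for each cover $\kappa\lessdot\nu$ in $\widehat\Lambda$.

In a chain, put $Y=Y_-$ and
\[
Z=A[[Y-Y^\circ]],\qquad d_{\kappa\nu}=Y-Y(\nu+\eps).
\]
For distinct $\lambda,\mu\in\Lambda$, we have
\begin{equation} \label{eq:ord}
\operatorname{ord}_\eps\bigl(Y(\lambda+\eps)-Y(\mu+\eps)\bigr)=k(\lambda,\mu).
\end{equation}
For irrational $t$, this follows from
\begin{equation} \label{eq:der}
\partial_hY(h_{r,s})-\partial_hY(h_{r,s}+rs)=\frac{4\pi(-1)^r\,rt\sin(\pi s/t)}{r^2t^2-s^2}.
\end{equation}
For rational $t$ we have $Y=\cos(\pi x/q)$. Up to a non-zero factor depending only on the block and the case, the leading term of $Y(\lambda+\eps)-Y^\circ$ is $\eps/x_\lambda$ if $q\nmid x_\lambda$, is $\eps^2/x_\lambda^2$ if $q\mid x_\lambda\neq0$, and is $\eps$ if $x_\lambda=0$. This again gives \eqref{eq:ord}.

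In a braid, put $Z=A[[Y_+-Y_+^\circ,Y_--Y_-^\circ]]$. Since neither $p$ nor $q$ divides $x^0$, the equations
\[
Y_+=\cos\frac{\pi(x^0+a_0+a_1)}p,\qquad Y_-=\cos\frac{\pi(x^0+a_0-a_1)}q,\qquad e=2pq\eps-\frac{a_0^2+a_1^2}2
\]
define formal coordinates with $Z=A[[a_0,a_1]]=\CC[[e,a_0,a_1]]$. The weight $\lambda+\eps$ has momentum $x_\lambda+f$, where $f\in\eps A$ satisfies $f^2+2x_\lambda f=4pq\eps$. Moreover, $x^1\equiv x^0\bmod 2p$ and $x^1\equiv-x^0\bmod2q$. The values at $\lambda$, for $\tau=0$, are therefore
\begin{equation} \label{eq:val}
a_{[\lambda]}=f=e/x_\lambda,\qquad a_{1-[\lambda]}=0.
\end{equation}
In particular, $a_0a_1$ acts as zero on every module with $\tau=0$. We set
\begin{equation} \label{eq:d}
d_{\kappa\nu}=e-x_{\bar\kappa}a_{[\kappa]}-x_\nu a_{[\nu]}.
\end{equation}
For $\tau=0$, this vanishes at $\bar\kappa$ and $\nu$, and has order exactly one in $\eps$ at every other weight.

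\begin{lemma} \label{lem:gen}
Let $\nu,\mu\in\Lambda_o$.
\begin{enumerate}
\item[(i)] Let $\kappa\lessdot\nu$. If $\kappa\in\Lambda_o$, then $d_{\kappa\nu}$ agrees on $\dn\nu$, modulo $\tau$, with an element $\tilde d_{\kappa\nu}\in B(\nu,\kappa)$. Otherwise, it vanishes on $\dn\nu$ modulo $\tau$.
\item[(ii)] For each $\lambda\in\dn\nu$, let $D_{\lambda\nu}\in B(\nu,\lambda)$ be the product of the $\tilde d$ along some sequence of covers from $\lambda$ to $\nu$. Then the $uD_{\lambda\nu}$ with $\lambda\in\dn\nu\cap\dn\mu$ span $B(\nu,\mu)$ over $R$.
\item[(iii)] Let $I_\nu\subset Z$ be the ideal of elements vanishing on $\dn\nu$ modulo $\tau$. In a chain, $I_\nu$ is generated by the product of the $d$ from the predecessor of $o$ to $\nu$. In a braid with $\nu\neq o$, it is generated by $a_0a_1$ and the product of the $d$ along a sequence of covers from $\bar o$ to $\nu$. In a braid, $I_o$ is generated by the two elements $d_{\bar o\sigma}$ with $o\lessdot\sigma$.
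\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\kappa\notin\Lambda_o$, then $\dn\nu$ is $\{\nu\}$ or $\{\bar\kappa,\nu\}$, and the claim is clear. Let $\kappa\in\Lambda_o$. Elements of $Z$ have values in $R$, which we use in the following formulae. In a chain, take $\tilde d=Y-Y(\nu+\eps,t+\tau)$. In a braid, write $d=d_{\kappa\nu}$ and $z=Y_+$, and take
\[
\tilde d=d-d(\nu)-\frac{d(\bar\kappa)-d(\nu)}{z(\bar\kappa)-z(\nu)}\bigl(z-z(\nu)\bigr),
\]
omitting the last term if $\bar\kappa\notin\Lambda_o$. The numerator and denominator are divisible by the label of $\bar\kappa\to\nu$. Modulo $\tau$, the former vanishes and the latter has order one, by \eqref{eq:val}. So the fraction lies in $\tau R$, and $\tilde d\equiv d$ modulo $\tau$. In both cases $\tilde d$ satisfies \eqref{eq:cong} and vanishes on $\dn\nu\setminus\dn\kappa$, so it belongs to $B(\nu,\kappa)$.

(ii) For $\lambda\in\dn\kappa$, the value $\tilde d_{\kappa\nu}(\lambda)$ is divisible by the labels of all edges from $\lambda$ to $\dn\nu\setminus\dn\kappa$. Its order modulo $\tau$ equals the number of these edges, by \eqref{eq:ord} or \eqref{eq:val}. It is thus a unit times the product of their labels. It follows that $D_{\lambda\nu}(\lambda)$ is a unit times the product of the labels of all edges from $\lambda$ to $\dn\nu\setminus\dn\lambda$. Given $f\in B(\nu,\mu)$, let $\lambda$ be the largest weight with $f(\lambda)\neq0$. By \eqref{eq:cong}, $D_{\lambda\nu}(\lambda)$ divides $f(\lambda)$. Subtract the corresponding multiple of $uD_{\lambda\nu}$ and repeat.

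(iii) The listed elements generate an ideal $I\subseteq I_\nu$. We claim that $Z/(I,\eps)$ has dimension $|\dn\nu|$. This is clear in a chain and for $\nu=o$. In the remaining case, let the sequence have $j$ steps, so that $|\dn\nu|=2j$. The quotient is $\CC[[a_0,a_1]]/(a_0a_1,\,a_0^jw_0+a_1^jw_1)$ with $w_0,w_1$ units, and this has dimension $2j$. Thus $Z/I$ is generated over $A$ by $|\dn\nu|$ elements. Its quotient $Z/I_\nu$ has rank $|\dn\nu|$, because $Y$ in a chain, and $Y_+$ in a braid, takes distinct values on $\dn\nu$. Hence $I=I_\nu$.
\end{proof}

\subsection{A Normal Form}

Let $W$ be a finite-dimensional $Z$-module, with $a_0a_1W=0$ in the braid case. Call a family $W_\bullet=(W_\nu)_{\nu\in\widehat\Lambda}$ of $Z$-submodules \emph{admissible} if $W_\nu=0$ for $\nu\notin\Lambda_o$ and
\begin{equation} \label{eq:adm}
d_{\kappa\nu}W_\nu\subseteq W_\kappa\subseteq W_\nu\qquad\text{whenever }\kappa\lessdot\nu.
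\end{equation}

\begin{proposition} \label{prop:con}
An admissible family defines a module $M(W_\bullet)$, with $\tau=0$, whose value at $\nu$ is $W_\nu$. The maps $u$ are the inclusions and $Z$ acts as it does on $W$. The submodules of $M(W_\bullet)$ are given by the admissible families contained in $W_\bullet$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:gen}(ii), each $f\in\Bb(\nu,\mu)$ is the restriction to $\dn\nu$ of an element $z\in Z$ with $zW_\nu\subseteq W_\mu$. Let $f$ act as $z$. This is well defined, because \eqref{eq:adm} and Lemma~\ref{lem:gen}(iii) give $I_\nu W_\nu=0$. It respects composition, which is multiplication of functions. We assign zero to weights outside $\Lambda_o$. The last claim holds because $Z$ and the maps $u$ and $d$ generate all the morphisms.
\end{proof}

\begin{proposition} \label{prop:normal}
Let $M$ have central charge $c(t)$ and a finite filtration by highest weight modules of highest weights $h_i\in\Lambda_o$, whose supports all contain a weight $\omega$. Then there are admissible families $W'_\bullet\subseteq W_\bullet$ in $W=M(\omega)$ such that
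\[
M\cong M(W_\bullet)/M(W'_\bullet)\qquad\text{and}\qquad\dim W_\nu=\#\{i:h_i\preceq\nu\}.
\]
\end{proposition}
\begin{proof}
A highest weight module $\HH$ is a quotient of some $\Delta_h$. So $\HH(\nu)$ is a line for $\nu$ in the support, and the maps $u$ between these lines are bijective. Choose $y_i\in M(h_i)$ in the $i$-th step of the filtration, with non-zero image in the $i$-th layer. By exactness, $M(\nu)$ has a basis consisting of the $uy_i$ for which $\nu$ lies in the $i$-th support. Thus all the $uy_i$ form a basis of $W$. Let $W_\nu$ be the span of those with $h_i\preceq\nu$.

For $\lambda\preceq\omega$, the map $u$ identifies $M(\lambda)$ with $W_\lambda$. Under these identifications, a morphism between two such weights acts as any element of $Z$ that restricts to it. In general, $W_\nu$ is the sum of the $W_\lambda$ with $\lambda\in\dn\nu\cap\dn\omega$, so it is a $Z$-submodule. Take such a $\lambda$, and let $\kappa\lessdot\nu$. The restriction of $d_{\kappa\nu}$ to $\dn\lambda$ is zero or lies in $\Bb(\lambda,\kappa)$. By Lemma~\ref{lem:gen}(ii), it maps $W_\lambda$ into the sum of the $W_\sigma$ with $\sigma\in\dn\lambda\cap\dn\kappa$. Hence $W_\bullet$ is admissible.

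Define surjections $W_\nu\to M(\nu)$ by sending $uy_i\in W$ to $uy_i\in M(\nu)$. They commute with the maps $u$, and with all morphisms between weights in $\dn\omega$. For $f\in\Bb(\nu,\mu)$ and $h_i\preceq\nu$, Lemma~\ref{lem:gen}(ii) expresses $fu\in\Bb(h_i,\mu)$ as a sum of composites of these two kinds of morphisms. So the surjections commute with $f$. Their kernels form the family $W'_\bullet$.
\end{proof}

Before specialising to staggered modules, we note that some restriction on the gluing is needed if an explicit classification is to exist.

\begin{corollary} \label{cor:wild}
Let $\Lambda$ be infinite and $j\geqslant1$. The finite-dimensional modules over $\CC[\eps,z]/(\eps,z)^j$ embed fully faithfully in the Virasoro modules that have a finite filtration by highest weight modules from $\Lambda$.
\end{corollary}
\begin{proof}
Let $z$ act as $Y-Y^\circ$ in a chain, and as $a_0$, with $a_1=0$, in a braid. Choose $o$ so that some weight lies $j$ covers above it. For $\nu$ lying $i$ covers above $o$, put $W_\nu=(\eps,z)^{\max(j-i,0)}W$. This family is admissible. The module $M(W_\bullet)$ is finitely generated and killed by $\eps^j$, so it has a filtration of the required kind. A morphism between two such modules commutes with $u$ and $Z$, so it comes from a unique $Z$-linear map of the spaces $W$. Conversely, every such map preserves the families.
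\end{proof}

Classifying all such Virasoro modules thus includes classifying pairs of commuting nilpotent matrices, which is a wild problem \cite{GP}.

\section{The Classification} \label{sec:class}

\subsection{A Complete Invariant}

\begin{theorem} \label{thm:inv}
On a staggered module $\St$ of rank $N$, each $z\in Z$ acts as a polynomial $\gamma(z)\in\CC[\eps]/\eps^N$. The assignment $\St\mapsto\gamma$ is a bijection from $\Sset$ onto the set of $A$-algebra homomorphisms $\gamma\colon Z\to\CC[\eps]/\eps^N$ such that
\begin{equation} \label{eq:main}
\gamma(d_{\kappa\nu})\equiv0\pmod{\eps^{\delta(\kappa,\nu)}}\qquad\text{for all }\kappa\lessdot\nu\text{ in }\widehat\Lambda,
\end{equation}
and, in the braid case, $\gamma(a_0a_1)=0$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:normal} with $\omega=h_N$. The space $W$ has dimension $N$. On it, $\eps^{N-1}$ induces the map $\HH_N(\omega)\to\HH_1(\omega)$, which is non-zero by the proof of Proposition~\ref{prop:nec}. So $W\cong\CC[\eps]/\eps^N$, and $Z$, which commutes with $\eps$, acts through a homomorphism $\gamma$. Every $\St(\nu)$ is a subquotient of $W$, so $z=\gamma(z)$ on all of $\St$. As $\eps^{N-1}\neq0$, this identity determines $\gamma$ from the isomorphism class of $\St$.

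A submodule of $W$ is determined by its dimension. Hence
\begin{equation} \label{eq:fam}
W_\nu=\ker\eps^{n(\nu)}\qquad\text{and}\qquad W'_\nu=\ker\eps^{m(\nu)},
\end{equation}
and $\gamma$ determines $\St$. The two families \eqref{eq:fam} are admissible exactly when \eqref{eq:main} holds.

Conversely, let $\gamma$ satisfy the stated conditions. Use it to make $W=\CC[\eps]/\eps^N$ a $Z$-module, and define $\St=M(W_\bullet)/M(W'_\bullet)$ by \eqref{eq:fam}. Let $\St_i$ be the image in $\St$ of the kernel of $\eps^i$ on $M(W_\bullet)$. The value of $\St_i/\St_{i-1}$ at $\nu$ is a line if $m(\nu)<i\leqslant n(\nu)$, and is zero otherwise. The maps $u$ between these lines are bijective. Thus $\St_i/\St_{i-1}$ is a quotient of $P_{h_i}$ on which $\eps=\tau=0$, and it has the composition factors of $\HH_i$. Its generator is singular, since there are no lower weights, so it is isomorphic to $\HH_i$. Finally, $\St(\omega)=W$ shows that $\eps^{N-1}\St\neq0$.
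\end{proof}

The proof also shows that $\St$ is indecomposable. In any decomposition, one summand contains all of $W$. It then contains every $\St(\lambda)\subseteq W$ with $\lambda\preceq\omega$, and these spaces generate $\St$.

\subsection{Chains}

Write $\delta(\nu)=\delta(\kappa,\nu)$, where $\kappa$ is the predecessor of $\nu$. By \eqref{eq:nec}, this is the number of $i$ for which $\nu=h_i$ or $\nu=\min J_i$.

\begin{theorem} \label{thm:chain}
In a chain, $\Sset$ is the set of polynomials $\gamma(Y)\in\CC[\eps]/\eps^N$ with
\[
\gamma(Y)\equiv Y(\nu+\eps)\pmod{\eps^{\delta(\nu)}}\qquad\text{for all }\nu\in\Lambda.
\]
It is non-empty if and only if $\min\{\delta(\lambda),\delta(\mu)\}\leqslant k(\lambda,\mu)$ for all $\lambda\neq\mu$. It is then an affine space of dimension $N-\max_\nu\delta(\nu)$.
\end{theorem}
\begin{proof}
The congruences restate \eqref{eq:main}. They force the constant term to be $Y^\circ$, because $\delta(h_1)\geqslant1$. By \eqref{eq:ord}, two of them are compatible exactly when the stated inequality holds. If all pairs are compatible, a congruence with largest $\delta(\nu)$ implies the others.
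\end{proof}

\begin{example}
A staggered module whose $N$ layers all equal $\V_h/\V_\nu$ exists in a chain if and only if $N\leqslant k(h,\nu)$. In particular, none has rank three or more.
\end{example}

\subsection{Braids}

Both $\eps$ and $\gamma(e)$ generate the maximal ideal of $\CC[\eps]/\eps^N$. We abbreviate $\gamma(e)$ to $e$ and write
\[
\gamma(a_j)=e\,\xi_j(e),\qquad\xi=(\xi_0,\xi_1)\in\bigl(\CC[e]/e^{N-1}\bigr)^2.
\]
Every $\xi$ comes from exactly one $\gamma$, since $\eps$ is recovered from $2pq\eps=e+\frac12e^2(\xi_0^2+\xi_1^2)$.

For $\lambda\in\widehat\Lambda$, let $\xi^\lambda\in\CC^2$ be the point with coordinate $1/x_\lambda$ on axis number $[\lambda]$. For $\kappa\lessdot\nu$, the \emph{chord} $[\kappa,\nu]$ is the line through $\xi^\kappa$ and $\xi^\nu$. We call $\kappa$ and $\nu$ its \emph{endpoints}. Its \emph{multiplicity} is
\begin{equation} \label{eq:mult}
\delta[\kappa,\nu]=\delta(\bar\kappa,\nu)=\max\Bigl\{\#\bigl\{i:h_i\in\{\kappa,\nu\}\bigr\},\ \#\bigl\{i:\nu\in J_i,\ \bar\kappa\notin J_i\bigr\}\Bigr\},
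\end{equation}
and it is \emph{active} if this is at least $2$. By \eqref{eq:d} and Theorem~\ref{thm:inv}, $\Sset$ is the set of solutions of
\begin{align}
\xi_0\xi_1&\equiv0\pmod{e^{N-2}}, \label{eq:node}\\
x_\kappa\xi_{[\kappa]}+x_\nu\xi_{[\nu]}&\equiv1\pmod{e^{\delta[\kappa,\nu]-1}}\qquad\text{for all active chords }[\kappa,\nu]. \label{eq:chord}
\end{align}

\begin{theorem} \label{thm:braid}
In a braid with $N=2$, the set $\Sset$ is the intersection of the active chords in $\CC^2$. For $N\geqslant3$, it is as follows.
\begin{enumerate}
\item[(i)] If no chord is active, $\Sset$ is a union of $N-1$ distinct linear subspaces of $\CC^{2N-2}$, each of dimension $N$.
\item[(ii)] Otherwise, $\Sset$ is a disjoint union of affine spaces, one for each common endpoint of all the active chords. Their dimension is $0$ if at least two chords have multiplicity $N$. If not, it is $N+1-\delta_{\max}$, where $\delta_{\max}$ is the largest multiplicity.
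\end{enumerate}
\end{theorem}
\begin{proof}
For $N=2$, condition \eqref{eq:node} is empty. Let $N\geqslant3$. The solutions of \eqref{eq:node} form the union, over $0\leqslant i\leqslant N-2$, of the subspaces on which $e^i\mid\xi_0$ and $e^{N-2-i}\mid\xi_1$. This proves (i).

In case (ii), the point $\xi(0)$ lies on an axis and on every active chord. A chord meets the axes only at the points of its endpoints. So $\xi(0)=\xi^\lambda$ for a common endpoint $\lambda$, which we now fix. Then $\xi_{[\lambda]}$ is a unit, and \eqref{eq:node} says that the other coordinate is $\zeta e^{N-2}$, with $\zeta\in\CC$. An active chord with second endpoint $\mu$ and multiplicity $\delta$ imposes
\[
x_\lambda\xi_{[\lambda]}\equiv1-x_\mu\zeta e^{N-2}\pmod{e^{\delta-1}}.
\]
The term in $\zeta$ matters only when $\delta=N$. If at most one chord has multiplicity $N$, a condition with $\delta=\delta_{\max}$ therefore implies all the others. It leaves $\zeta$ and $N-\delta_{\max}$ coefficients of $\xi_{[\lambda]}$ free. If two chords have multiplicity $N$, their values of $x_\mu$ differ. This forces $\zeta=0$ and $\xi=\xi^\lambda$, which is indeed a solution.
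\end{proof}

\begin{example}
Take $c=0$, as in Example~\ref{ex:zero}.
\begin{itemize}
\item For the layers $(\V_0,\V_5,\V_{22})$, no chord is active. So $\Sset$ consists of two copies of $\CC^3$ meeting in a plane.
\item For $(\V_0,\V_1,\V_{12})$, only $[0,1]$ is active. So $\Sset$ consists of two disjoint planes.
\item For $(\V_0,\V_1,\V_5)$, and likewise for $(\V_1,\V_5,\V_{12})$, the set $\Sset$ is a single plane.
\item For $(\V_0,\V_1,\V_5,\V_{12})$, the active chords $[0,1]$, $[1,5]$ and $[5,12]$ have no common endpoint. So $\Sset$ is empty, although any three consecutive layers can be glued.
\end{itemize}
\end{example}

\section{Rank Two} \label{sec:two}

\subsection{The Critical Ranks}

Let $N=2$. We use the three integers of \cite[Theorem~8.1]{KR}. Thus $\mathbf b$ counts the weights in the support of $\HH_1$ that are covered by $h_2$, and $\mathbf n$ counts the minimal elements of $J_2$. When $\mathbf n>0$, the integer $\mathbf g$ counts the weights in the support of $\HH_1$ that are covered by a minimal element of $J_2$. The critical cases are those with $\mathbf{gn}>0$.

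\begin{lemma} \label{lem:par}
No two distinct chords of a braid are parallel.
\end{lemma}
\begin{proof}
Suppose otherwise. List the momenta of the endpoints in order of parity. We may then assume that $(x,x')=\theta(y,y')$ with $|\theta|\leqslant1$ and $\theta\neq1$. If the momentum $\sqrt2$ occurs in one pair, it must occur in both, which gives $\theta=1$. So all four momenta are integers.

Choose the sign for which $0<|y\pm y'|<2|pq|$. Both $(1-\theta)y$ and $(1-\theta)y'$ lie in $2pq\ZZ$. Hence $(1-\theta)(y\pm y')$ is a non-zero multiple of $2pq$ of modulus less than $4|pq|$, so its modulus is $2|pq|$. It follows that $y\pm y'$ divides $y$. By \eqref{eq:edge}, $p$ or $q$ then divides $y$, which is impossible in a braid.
\end{proof}

\begin{theorem} \label{thm:two}
For $N=2$, the set $\Sset$ is an affine space of dimension $\mathbf b-\mathbf{gn}$, and is empty when this number is negative. The only exception is $\HH_1=\HH_2=\V_h/\V_\nu$ in a chain with $k(h,\nu)=2$, for which $\Sset$ is a point.
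\end{theorem}
\begin{proof}
In a chain, $\delta$ takes the value $2$ at $h_1$ exactly when $\mathbf b=0$, at $\min J_2$ exactly when $\mathbf{gn}=1$, and nowhere else. Theorem~\ref{thm:chain} gives the claim.

In a braid, consider first the chords made active by the first count in \eqref{eq:mult}. They cut out the point $\xi^{h_1}$ if $\mathbf b=0$, the line $[h_1,h_2]$ if $\mathbf b=1$, and the whole plane if $\mathbf b=2$.

The second count activates the chords $[\bar\kappa,\nu]$ with $\nu\in J_2$ and $\kappa\notin J_1$. Only minimal elements $\nu$ of $J_2$ matter. Indeed, if $\nu$ is not minimal, then $\bar\kappa\in J_2$. The two elements covered by $\bar\kappa$ lie below $\kappa$, hence outside $J_1$. So $\bar\kappa$ is minimal in $J_2$, and its two chords already force $\xi=\xi^{\bar\kappa}$, which lies on $[\bar\kappa,\nu]$.

Suppose that $\mathbf b>0$. Then exactly $\mathbf{gn}$ such chords remain.
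\begin{itemize}
\item If $\mathbf{gn}=1$, both endpoints of the chord lie in $J_1$. It therefore differs from $[h_1,h_2]$ when $\mathbf b=1$, and meets it in one point by Lemma~\ref{lem:par}.
\item If $\mathbf{gn}=2$, the two chords meet at a point $\xi^\sigma$ with $\sigma\in J_1$. When $\mathbf b=1$, this point is not on $[h_1,h_2]$.
\item If $\mathbf{gn}=4$, the chords force both $\xi=\xi^\nu$ and $\xi=\xi^{\bar\nu}$, which is impossible.
\end{itemize}
Each outcome agrees with the formula.

Suppose that $\mathbf b=0$. If $\mathbf{gn}>0$, there is an active chord $[\bar\kappa,\nu]$ with $\kappa\succeq h_1$ and $\nu\in J_2$. Neither endpoint is $h_1$, so $\Sset$ is empty. Conversely, any remaining chord has $\kappa\succeq h_1$ or $\bar\kappa=h_1$, and either possibility gives $\mathbf{gn}>0$. So $\Sset$ is a point when $\mathbf{gn}=0$.
\end{proof}

The existence of the exceptional modules goes back to Rohsiepe \cite{Roh}; see also \cite[Section~7.3]{KR}.

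\subsection{The Beta-Invariants}

We recall the definition from \cite[Section~6.5]{KR}. Let $v_\lambda$ be the singular vectors of $\HH_1$, normalised so that the pure power of $L_{-1}$ has coefficient $1$. Put $v_\lambda=0$ outside the support, and write $\omega=h_2$. Choose $y\in\St$ of generalised weight $\omega$ with $\eps y=v_\omega$, such that the $L_jy$ with $j>0$ lie in the submodule generated by the $v_\sigma$ with $\sigma\lessdot\omega$. Let $h_1\preceq\kappa\lessdot\omega$, and let $(r,s)$ be an edge from $\kappa$ to $\omega$. Then $\beta_\kappa$ is defined by
\[
\chi_{r,s}^\dagger y=\beta_\kappa v_\kappa\pmod{\U^-v_{\bar\kappa}}.
\]
Here $\chi_{r,s}=L_{-1}^{rs}+\cdots$ creates the singular vector of $\V_{h_{r,s}}$ at grade $rs$, and terms involving $\bar\kappa$ are omitted in a chain.

The coefficients of $\chi_{r,s}$ are Laurent polynomials in $t$. By the main theorem of \cite{Yan}, if $v$ generates $\V_h$, then $\chi_{r,s}v$ has norm $\Nm_{r,s}(t)(h-h_{r,s})+O\bigl((h-h_{r,s})^2\bigr)$, where
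\begin{equation} \label{eq:norm}
\Nm_{r,s}(t)=2\prod_{\substack{1-r\leqslant i\leqslant r,\ 1-s\leqslant j\leqslant s\\(i,j)\neq(0,0),(r,s)}}\bigl(it^{1/2}+jt^{-1/2}\bigr).
\end{equation}

\begin{theorem} \label{thm:beta}
In a braid,
\begin{equation} \label{eq:bbraid}
\beta_\kappa=\Nm_{r,s}(t)\,\frac{1-x_\omega\xi_{[\omega]}-x_{\bar\kappa}\xi_{[\kappa]}}{1-x_{\bar\kappa}/x_\kappa}.
\end{equation}
In a chain, with $\gamma(Y)=Y^\circ+\eta\eps$,
\begin{equation} \label{eq:bchain}
\beta_\kappa=\bigl(\eta-\partial_hY(\omega)\bigr)\lim_{t'\to t}\frac{(r^2t'^2-s^2)\,\Nm_{r,s}(t')}{4\pi(-1)^r\,rt'\sin(\pi s/t')}.
\end{equation}
\end{theorem}
\begin{proof}
Put $\chi=\chi_{r,s}(t+\tau)$ and $\varphi=\varphi_{r,s}$. Let $g_\nu$ be a generator of $P_\nu$ of weight $\nu$. Let $\hat v\colon P_\kappa\to\Delta_\kappa$ send $g_\kappa$ to the highest weight vector $v$. Modulo $\varphi$, the map $u\hat v\colon P_\omega\to\Delta_\kappa$ factors through $\Delta_\omega/\varphi$, as in the proof of Proposition~\ref{prop:cong}. After rescaling $g_\omega$, we therefore have
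\begin{equation} \label{eq:up}
(u\hat v)(g_\omega)\equiv\chi v\pmod\varphi.
\end{equation}
By Lemma~\ref{lem:gen}(ii), the kernel $K_\omega$ of $P_\omega\to\Delta_\omega$ is the sum of the images of the maps $\tilde d_{\sigma\omega}\colon P_\sigma\to P_\omega$ with $\sigma\lessdot\omega$. It contains $\chi^\dagger g_\omega$. So, for some $C\in R$,
\begin{equation} \label{eq:down}
\chi^\dagger g_\omega\equiv C\,\tilde d_{\kappa\omega}(g_\kappa)\pmod{\tilde d_{\kappa\omega}(K_\kappa)+\tilde d_{\bar\kappa\omega}(P_{\bar\kappa})},
\end{equation}
where the last summand is present only if $\bar\kappa\in\Lambda_o$.

Apply $u\hat v$ to \eqref{eq:down}. It kills both error terms, since $K_\kappa=\ker\hat v$ and $\Delta_\kappa(\bar\kappa)=0$. As $\chi v$ is singular modulo $\varphi$, equations \eqref{eq:up} and \eqref{eq:norm} give
\begin{equation} \label{eq:C}
C\,\tilde d_{\kappa\omega}(\kappa)\equiv\Nm_{r,s}(t+\tau)\,\varphi\pmod{\varphi^2}.
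\end{equation}

Next, let $\hat w\in\HH_1(\kappa)$ send $g_\kappa$ to $v_\kappa$, and choose $\hat y\in\St(\omega)$ with $\eps\hat y=u\hat w$. Put $y=\hat y(g_\omega)$. Then $\eps y=v_\omega$ by \eqref{eq:up}. For $j>0$, the vector $L_jy$ lies in $\hat y(K_\omega)$. This is contained in the submodule generated by the $v_\sigma$ with $\sigma\lessdot\omega$, because $\St(\sigma)=\HH_1(\sigma)$. So $y$ may be used to compute $\beta_\kappa$.

Write $\gamma(d_{\kappa\omega})=\theta\eps$. Then $ud_{\kappa\omega}\hat y=\theta u\hat w$, so $d_{\kappa\omega}\hat y=\theta\hat w$. This map kills $K_\kappa$, and every map $P_{\bar\kappa}\to\St$ has image in $\U^-v_{\bar\kappa}$. Applying $\hat y$ to \eqref{eq:down} therefore gives $\beta_\kappa=\theta\,C(0,0)$.

It remains to read off $C(0,0)$ from \eqref{eq:C}. In a braid, set $\tau=0$ and use \eqref{eq:val} and \eqref{eq:d}. In a chain, $\tilde d_{\kappa\omega}(\kappa)/\varphi$ is congruent modulo $\varphi$ to the expression \eqref{eq:der}, evaluated at $t+\tau$.
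\end{proof}

At a critical rank, $\eta=\partial_hY(\min J_2)$ in a chain, while in a braid $\xi$ ranges over the intersection of the active chords. No singular vectors need to be computed.

\begin{example}
Take $c=0$. For $\HH_1=\V_1/\V_5$ and $\HH_2=\V_7/\V_{15}$, the active chords are $13\xi_0+5\xi_1=1$ and $-11\xi_0-19\xi_1=1$. Hence $\xi=(\frac18,-\frac18)$ and
\[
\beta_1=-\tfrac58\Nm_{3,2}(\tfrac32)=-\tfrac{10780000}{243},
\]
in agreement with \cite[Example~6]{KR}. For $h_1=0$ and $h_2=5$, formula \eqref{eq:bbraid} reads
\[
\beta_1=-\tfrac{1400}9(1+11\xi_0+7\xi_1),\qquad\beta_2=140(1+11\xi_0-5\xi_1).
\]
The layers $\V_0/(\V_{12}+\V_{15})$ and $\V_5/\V_{12}$ force $\xi=(0,\frac1{17})$. This gives $(\beta_1,\beta_2)=(-\frac{11200}{51},\frac{1680}{17})$, the values found in \cite[Example~14]{KR} from a singular vector at grade $12$.
\end{example}

\section{Summary of Results} \label{sec:sum}

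Proposition~\ref{prop:nec} and the theorems of Sections~\ref{sec:class} and~\ref{sec:two} combine into the following statement.

\begin{theorem} \label{thm:main}
Let $N\geqslant2$, and let $\HH_i=\V_{h_i}/J_i$, for $1\leqslant i\leqslant N$, be highest weight modules with the same complex central charge. The set $\Sset$ of isomorphism classes of rank $N$ staggered modules with these layers is empty unless
\[
h_1\preceq\dots\preceq h_N,\qquad J_1\supseteq\dots\supseteq J_N\qquad\text{and}\qquad h_N\notin J_1.
\]
Assume these conditions. The central operators $Y_\pm$ of \eqref{eq:Y} act on each such module as polynomials in the nilpotent part of $L_0$, and these polynomials determine the module.
\begin{itemize}
\item In a chain, let $\delta(\nu)$ count the $i$ with $\nu=h_i$ or $\nu=\min J_i$. Then $\Sset$ is empty if $\min\{\delta(\lambda),\delta(\mu)\}>k(\lambda,\mu)$ for some $\lambda\neq\mu$. Otherwise, it is an affine space of dimension $N-\max\delta$.
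\item In a braid, give the chords the multiplicities \eqref{eq:mult}, and call those of multiplicity at least $2$ active. Then $\Sset$ is the solution set of \eqref{eq:node} and \eqref{eq:chord}. For $N\geqslant3$:
\begin{itemize}
\item If no chord is active, $\Sset$ is a union of $N-1$ linear spaces of dimension $N$.
\item Otherwise, $\Sset$ is a disjoint union of affine spaces indexed by the common endpoints of the active chords, so there are at most two. Their dimension is $0$ if at least two chords have multiplicity $N$, and is $N+1-\delta_{\max}$ if not.
\end{itemize}
\item For $N=2$, in either type of block, $\Sset$ is an affine space of dimension $\mathbf b-\mathbf{gn}$, and is empty if this is negative. The only exception is $\HH_1=\HH_2=\V_h/\V_\nu$ with $t=q/p$, where the momenta of $h$ and $\nu$ are non-zero multiples of $pq$. In that case $\Sset$ is a point. The beta-invariants are given by \eqref{eq:bbraid} and \eqref{eq:bchain}.
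\end{itemize}
\end{theorem}

This covers every module that is staggered in Rohsiepe's sense. If the condition on the size of the Jordan block is dropped, Proposition~\ref{prop:normal} still gives a normal form when the layers share a composition factor. By Corollary~\ref{cor:wild}, however, the unrestricted classification problem is wild in every infinite block.

\begin{thebibliography}{99}

\bibitem{Roh} F.~Rohsiepe, On reducible but indecomposable representations of the Virasoro algebra, arXiv:hep-th/9611160.

\bibitem{KR} K.~Kyt\"ol\"a and D.~Ridout, On staggered indecomposable Virasoro modules, \emph{J. Math. Phys.} 50 (2009) 123503, arXiv:0905.0108.

\bibitem{Soe} W.~Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, \emph{J. Amer. Math. Soc.} 3 (1990) 421--445.

\bibitem{Fie} P.~Fiebig, Centers and translation functors for the category $\mathcal O$ over Kac--Moody algebras, \emph{Math. Z.} 243 (2003) 689--717.

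\bibitem{BNW} B.~Boe, D.~Nakano and E.~Wiesner, Category $\mathcal O$ for the Virasoro algebra: cohomology and Koszulity, arXiv:math/0701644.

\bibitem{GJSV} A.~Gainutdinov, J.~Jacobsen, H.~Saleur and R.~Vasseur, A physical approach to the classification of indecomposable Virasoro representations from the blob algebra, arXiv:1212.0093.

\bibitem{DGOT} N.~Drukker, J.~Gomis, T.~Okuda and J.~Teschner, Gauge theory loop operators and Liouville theory, \emph{JHEP} 02 (2010) 057.

\bibitem{BGJST} J.~Bellet\^ete, A.~Gainutdinov, J.~Jacobsen, H.~Saleur and T.~Tavares, Topological defects in lattice models and affine Temperley--Lieb algebra, arXiv:1811.02551.

\bibitem{MR} P.~Mathieu and D.~Ridout, Logarithmic $M(2,p)$ minimal models, their logarithmic couplings, and duality, \emph{Nucl. Phys.} B801 (2008) 268--295.

\bibitem{VJS} R.~Vasseur, J.~Jacobsen and H.~Saleur, Indecomposability parameters in chiral logarithmic conformal field theory, \emph{Nucl. Phys.} B851 (2011) 314--345.

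\bibitem{Cro} M.~Cromer, Free field realisations of staggered modules in 2D logarithmic CFTs, arXiv:1612.02909.

\bibitem{NR} R.~Nivesvivat and S.~Ribault, Logarithmic CFT at generic central charge: from Liouville theory to the $Q$-state Potts model, arXiv:2007.04190.

\bibitem{Nak} H.~Nakano, Explicit formulas of the logarithmic couplings of certain staggered Virasoro modules.

\bibitem{Zam} Al.~Zamolodchikov, Higher equations of motion in Liouville field theory, \emph{Int. J. Mod. Phys.} A19S2 (2004) 510--523.

\bibitem{Yan} S.~Yanagida, Norms of logarithmic primaries of Virasoro algebra, \emph{Lett. Math. Phys.} 98 (2011) 133--156, arXiv:1010.0528.

\bibitem{FF} B.~Feigin and D.~Fuchs, Verma modules over the Virasoro algebra, in \emph{Topology}, Lecture Notes in Math. 1060, Springer, 1984, 230--245.

\bibitem{IK} K.~Iohara and Y.~Koga, \emph{Representation Theory of the Virasoro Algebra}, Springer, 2011.

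\bibitem{GP} I.~Gelfand and V.~Ponomarev, Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space, \emph{Funct. Anal. Appl.} 3 (1969) 325--326.

\end{thebibliography}

\end{document}
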